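# Determination of a population by Student's statistic and rates of separation of its sampling distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondesson [*Sankhyā Ser. A* **45** (1983) 338–345] studied when the validity of Student's law forces a population to be normal. We take up the general inverse problem: do the sampling distributions of the $t$-statistic determine an arbitrary population up to scale? We show that they do, even when only the absolute value of the statistic is recorded. With no assumption on the population, two moments of the self-normalized sum suffice, along any set of sample sizes whose reciprocals have a divergent sum. Under a mild condition on the logarithm of the observations, every infinite set of sample sizes suffices. This follows from a lower bound on the distance between the two-sided tail probabilities, valid at every large sample size, even for populations with identical Edgeworth expansions. We also construct a population satisfying the same condition that no finite set of sample sizes determines.

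## 1. Introduction

Consider independent observations $X,X_1,X_2,\ldots$ with a common distribution $F$ on $\mathbb R$, and let
$$
S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad R_n=S_n/V_n. \tag{1.1}
$$
For $n\ge2$, Student's statistic is an increasing function of the self-normalized sum $R_n$, namely
$$
T_n=R_n\Big(\frac{n-1}{n-R_n^2}\Big)^{1/2}; \tag{1.2}
$$
cf. Efron (1969). The two-sided $t$-test depends on the data only through $|T_n|$, whose law is unchanged when $X$ is replaced by $cX$ with $c\neq0$. We write $F\sim G$ if $G$ is the law of $cX$ for some $c\ne0$.

The question studied here is whether anything else is lost by studentization. Suppose that $|T_n|$ has the same law under $F$ and $G$ for every $n$ in a set $\mathcal N$. Does it follow that $F\sim G$, and how large must $\mathcal N$ be? This is the problem of defining statistics of Linnik (1956), posed for Student's ratio. The size $n=2$ is not enough, since $|T_2|$ is unchanged by $X\mapsto1/X$. The limit law as $n\to\infty$ is not enough either, since it is the same for all centered populations with finite variance. Even the full Edgeworth expansion of $T_n$, when it exists, depends on $F$ only through its moments. To our knowledge, the question has been answered only for normal $F$.

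Our findings are as follows. Theorem 3.1 makes no assumption on $F$ or $G$. It shows that the numbers $\mathbf ER_n^2$ and $\mathbf ER_n^4$, $n\in\mathcal N$, determine the population up to scale whenever $\sum_{n\in\mathcal N}n^{-1}=\infty$.

Theorem 4.1 deals with arbitrarily sparse sets. If $F$ satisfies the mild condition (C.1) below and $G\not\sim F$, then there are $\varepsilon,K>0$ such that
$$
\sup_{x\ge\varepsilon\sqrt n}\big|\mathbf P_F(|T_n|>x)-\mathbf P_G(|T_n|>x)\big|\ge e^{-Kn} \tag{1.3}
$$
for *every* large $n$. Hence any infinite set of sample sizes determines $F$. Theorem 5.1 shows that finite sets do not. Thus, for the class of populations satisfying (C.1), **a set of sample sizes determines every member up to scale if and only if it is infinite**.

Two tools are used. The first is an exact formula for $\mathbf ER_n^2$ and $\mathbf ER_n^4$, which reduces identification to a linear integral equation with a monotone energy. The second is an analysis of the level sets of $r\mapsto\mathbf E\exp(brX-r^2X^2)$. Infinitely many sample sizes fix the measures of these sets above level one. A Phragmén–Lindelöf argument in $b$ then gives the law of $|T_n|$ at all the remaining sample sizes.

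Section 2 fixes the framework and the conditions. Sections 3–5 state the results, Section 6 gives two examples, and Section 7 contains the proofs. We end this section with the related literature.

Linnik (1956) treated statistics that are homogeneous of positive degree, a class that excludes $T_n$. Recovery of the type of a distribution from the law of a multivariate maximal invariant was studied by Prokhorov (1965) and Zinger and Kagan (1976); see also Kagan, Linnik and Rao (1973). For the scalar statistic $T_n$, Mauldon (1956) gave nonnormal populations obeying Student's law at $n=2$, and Bondesson (1983) obtained converses of Student's theorem from an infinite sequence of sample sizes. The limit laws of $T_n$ were characterized by Giné, Götze and Mason (1997) and Chistyakov and Götze (2004).

Laplace representations of self-normalized ratios appear in Logan, Mallows, Rice and Shepp (1973) and Fuchs, Joffe and Teugels (2001). The function whose level sets we study underlies the large deviation rate of Shao (1997). Comparable inverse problems for random walks were solved by Kwaśnicki (2020) and Zhou (2015); the latter also uses the value of a transform as the variable of integration. The example in Section 5 adapts a familiar device from the theory of higher order correlations, namely Fourier transforms with gaps; cf. Jaming and Kolountzakis (2003).

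## 2. Preliminaries and the conditions

### 2.1. Set up

A *population* is a probability distribution on $\mathbb R$ that is not concentrated at $0$. No moments, density or centering are assumed. We set $R_n=0$ if $V_n=0$, and $T_n=\pm\infty$ if $R_n=\pm\sqrt n$. Then (1.2) maps $[-\sqrt n,\sqrt n]$ bijectively onto $[-\infty,\infty]$, so the laws of $|T_n|$ and $|R_n|$ determine each other. For two populations $F$ and $G$, let
$$
\Delta_n(x_0)=\sup_{x\ge x_0}\big|\mathbf P_F(|T_n|>x)-\mathbf P_G(|T_n|>x)\big|,\qquad \Delta_n=\Delta_n(0).
$$
Throughout, $\mathcal N$ is a subset of $\{2,3,\ldots\}$.

### 2.2. Conditions

Let $q_j=\mathbf P(e^j\le|X|<e^{j+1})$, $j\in\mathbb Z$. Each result uses at most one of the following conditions.

**(C.1)** $\sum_{j\in\mathbb Z}q_j^{\eta}<\infty$ for every $\eta>0$.

**(C.2)** $\sum_{n\in\mathcal N}n^{-1}=\infty$.

Condition (C.1) limits the number of orders of magnitude over which the mass of $X$ is spread. It holds if $\mathbf E\big(|\log|X||^k;X\ne0\big)<\infty$ for every $k$. In particular, it holds if $\mathbf E|X|^\delta<\infty$ for some $\delta>0$ and $F$ is either lattice or has a bounded density near $0$. The stable laws are therefore covered, and an atom at $0$ is allowed. The condition is imposed on only one of the two populations being compared.

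Condition (C.2) is the Müntz condition. It holds for the primes and fails for the squares.

## 3. Determination of the population by two moments

The first result applies to all populations.

**Theorem 3.1.** *Let $F$ and $G$ be populations.*

(a) *If* (C.2) *holds and $\mathbf E_FR_n^k=\mathbf E_GR_n^k$ for $k=2,4$ and all $n\in\mathcal N$, then $F\sim G$.*

(b) *If $F\not\sim G$, then $\limsup_{n\to\infty}\Delta_n^{1/n}=1$.*

By part (a), the laws of $|T_n|$, $n\geq2$, form a complete invariant for the relation $\sim$. Part (b) says that the laws under two inequivalent populations never merge at a geometric rate. Section 6 shows that they can merge faster than every power of $n$.

**Remark 1.** The second moment alone is insufficient, because $\mathbf ER_n^2=1$ for every symmetric population without an atom at $0$.

## 4. Results for sparse sets of sample sizes

### 4.1. Rate of separation

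Theorem 3.1(b) gives no control of the sample sizes at which $F$ and $G$ are separated. The next result holds at all large sample sizes and uses only the far tail of the statistic.

**Theorem 4.1.** *Suppose that $F$ satisfies* (C.1) *and that $G$ is any population with $G\not\sim F$. Then there exist $\varepsilon>0$, $K<\infty$ and $n_0$ such that*
$$
\Delta_n(\varepsilon\sqrt n)\ge e^{-Kn}\qquad\text{for all }n\ge n_0.
$$

### 4.2. Characterizations

Since the bound holds for every large $n$, it applies along any infinite set.

**Corollary 4.2.** *Suppose that $F$ satisfies* (C.1)*, $G$ is any population and $\mathcal N$ is infinite.*

(a) *If $x_n=o(\sqrt n)$ and $\Delta_n(x_n)=0$ for all $n\in\mathcal N$, then $F\sim G$.*

(b) *If $T_n$ has the same law under $F$ and $G$ for all $n\in\mathcal N$, then $G$ is the law of $cX$ for some $c>0$.*

(c) *Let $\gamma_0\in(0,1)$. If, for every $n\in\mathcal N$ and every nominal level $\gamma\in(0,\gamma_0]$, the usual two-sided $t$-test rejects with probability exactly $\gamma$ under $G$, then $G$ is normal with mean zero.*

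Part (c) is a converse of Student's theorem that involves neither the sign of $T_n$ nor the center of its distribution.

**Remark 2.** We do not know whether (C.1) can be dropped from Theorem 4.1. If both populations violate it, our results require (C.2).

## 5. Results for finitely many sample sizes

The assumption that $\mathcal N$ is infinite cannot be removed from Corollary 4.2(a) and (b).

**Theorem 5.1.** *There is a symmetric, absolutely continuous population $F$ satisfying* (C.1) *with the following property. For every $N\ge2$ there is a continuum of pairwise inequivalent populations, all satisfying* (C.1)*, under which $T_n$ has the same law as under $F$ for each $2\le n\le N$.*

**Remark 3.** These populations have very heavy tails. The theorem does not decide whether finitely many sample sizes determine a given light-tailed population. In particular, we do not address the characterization of the normal law by a single sample size.

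## 6. Examples

### 6.1. Populations with identical Edgeworth expansions

Let $\phi$ be the standard normal density. For $|a|\le1$, let $F_a$ be the law of $\pm e^Y$, where the sign is fair and independent of $Y$, and $Y$ has density $\phi(y)(1+a\sin2\pi y)$. This is a symmetrized form of the classical example of Stieltjes. The laws $F_a$ are distinct and symmetric and have the same moments, so they are pairwise inequivalent. They also satisfy (C.1).

For a centered, absolutely continuous population with all moments finite, the distribution function of $T_n$ has uniform Edgeworth expansions of every order, with coefficients determined by the moments [Hall (1987)]. Hence any two members of the family satisfy $\Delta_n=o(n^{-k})$ for every $k$. Nevertheless, Theorem 4.1 gives $\Delta_n\ge e^{-Kn}$ for all large $n$. Theorem 3.1(b) gives $\Delta_n\ge e^{-o(n)}$ along a subsequence.

### 6.2. Noncentral populations

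As no centering is assumed, the results also apply to the sample coefficient of variation and the sample Sharpe ratio. For instance, suppose that for infinitely many $n$ the statistic $T_n$ has the noncentral $t$-distribution with $n-1$ degrees of freedom and noncentrality $\sqrt n\,\mu$. By Corollary 4.2(b), the population is $N(\mu\sigma,\sigma^2)$ for some $\sigma>0$.

## 7. Proofs

### 7.1. Notation

Let $p=\mathbf P(X=0)<1$ and $(n)_k=n(n-1)\cdots(n-k+1)$. A subscript or superscript $F$ or $G$ indicates the population. For $t>0$, set
$$
m_j(t)=\mathbf E\,X^je^{-tX^2},\qquad j=0,\ldots,4.
$$
These functions are real analytic, with $m_0'=-m_2$, $m_1'=-m_3$ and $m_2'=-m_4$. The function $m_0$ is a decreasing bijection of $(0,\infty)$ onto $(p,1)$. For $u=m_0(t)$, define
$$
\alpha(u)=m_1(t)^2/m_2(t),\qquad w(u)=t\,m_2(t),
$$
and put $\alpha=w=0$ on $(0,p]$. For $u\in(0,1)$, let
$$
Z(u)=\alpha(u)-(p-u)_+,
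$$
$$
Y(u)=\alpha(u)^2w(u)+4\int_u^1\alpha(v)w(v)\,dv+2\int_u^1(v-u)w(v)\,dv.
$$

Next, for $b>0$ and $s\in\mathbb R$, let
$$
U_\pm(s)=\mathbf E\exp(\pm be^sX-e^{2s}X^2),\qquad U_0(s)=\mathbf E\exp(-e^{2s}X^2).
$$
The functions $U_\pm$ are real analytic and take values in $(0,e^{b^2/4}]$. They tend to $1$ as $s\to-\infty$ and to $p$ as $s\to\infty$. For $u>1$, define
$$
D_\pm(u,b)=\operatorname{Leb}\{s:U_\pm(s)>u\},\qquad D=D_++D_-.
$$
These are finite and right continuous in $u$. Also let
$$
\Lambda(b)=\sum_\pm\int_{\mathbb R}\min\{1,|U_\pm(s)-U_0(s)|\}\,ds.
$$

Finally, let
$$
\kappa(z)=\int_0^\infty(e^{zr}-1)e^{-r^2}\frac{dr}r=\sum_{k\ge1}\frac{\Gamma(k/2)}{2\,k!}z^k,
$$
and let $\kappa_e$ and $\kappa_o$ be its even and odd parts. Let $\xi_1,\xi_2$ be independent and uniform on $[0,1]$, and put $\tau_e=\xi_1(1-\xi_2^2)$ and $\tau_o=\xi_1^2$. Comparing Taylor coefficients gives
$$
\kappa_e(z)=\frac{z^2}4\,\mathbf Ee^{\tau_ez^2/4},\qquad \kappa_o(z)=\frac{\sqrt\pi z}2\,\mathbf Ee^{\tau_oz^2/4}. \tag{7.1}
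$$
In particular, $\kappa_e$ is increasing on $[0,\infty)$, and $0\le\kappa_e(z)\le e^{z^2/2}$ for real $z$.

### 7.2. Auxiliary results

We use two classical facts. The *Müntz–Szász theorem* states that a bounded measurable $f$ on $(0,1)$ vanishes a.e. if $\int_0^1f(u)u^k\,du=0$ for all $k$ in a set of positive integers whose reciprocals have a divergent sum. The *Phragmén–Lindelöf theorem* implies that an entire function of exponential type that is bounded on the boundary of a quadrant is bounded in that quadrant.

**Lemma 7.1.** *Let $\nu$ be a finite signed measure on $[0,a]$, and let $\nu_k=\int y^k\,\nu(dy)$.*

(i) *If $\limsup_k|\nu_k|^{1/k}\le\theta$, then $\nu$ vanishes on $(\theta,a]$.*

(ii) *Let $\tau$ be a random variable in $[0,1]$ with $\mathbf E\tau>0$, and let $\Phi(z)=\int\mathbf Ee^{z\tau y}\,\nu(dy)$. If $\log^+|\Phi(z)|=o(z)$ as $z\to+\infty$ through real values, then $\nu$ vanishes on $(0,a]$.*

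*Proof.* (i) The transform $\int(\zeta-y)^{-1}\nu(dy)$ equals $\sum_k\nu_k\zeta^{-k-1}$ for $|\zeta|>a$. This series converges for $|\zeta|>\theta$. Hence the transform extends holomorphically across $(\theta,\infty)$ and is real there. The claim follows from the Stieltjes inversion formula.

(ii) The function $\Phi$ is entire of exponential type and is bounded on $\{\operatorname{Re}z\le0\}$. For $\varepsilon>0$, the function $\Phi(z)e^{-\varepsilon z}$ is bounded on the imaginary axis and on the positive real axis. It is therefore bounded in the two quadrants between them. Thus $|\Phi(z)|\le C_\varepsilon e^{\varepsilon|z|}$ on $\mathbb C$. Cauchy's estimate on the circle $|z|=k/\varepsilon$ gives
$$
|\nu_k|\,\mathbf E\tau^k/k!\le C_\varepsilon(e\varepsilon/k)^k.
$$
Since $k!\le k^k$ and $\mathbf E\tau^k\ge(\mathbf E\tau)^k$, we get $|\nu_k|\le C_\varepsilon(e\varepsilon/\mathbf E\tau)^k$. As $\varepsilon$ is arbitrary, (i) applies with $\theta=0$. ∎

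**Lemma 7.2.** *On $(p,1)$, the functions $\alpha$ and $w$ are real analytic and satisfy $0\le\alpha\le1$, $\alpha'\le1$, $0<w\le1$ and $w(1-)=0$. For $n\ge4$,*
$$
\mathbf ER_n^2=1+(n)_2\int_0^1Z(u)u^{n-2}\,du, \tag{7.2}
$$
$$
\mathbf ER_n^4=2\,\mathbf ER_n^2-1+p^n+(n)_4\int_0^1Y(u)u^{n-4}\,du. \tag{7.3}
$$

*Proof.* Analyticity follows from $m_0'=-m_2<0$. The Cauchy–Schwarz inequality gives $m_1^2\le m_0m_2\le m_2$ and $m_3^2\le m_2m_4$. Also $tm_2\le1$ and $t^2m_4\le1$. By dominated convergence, $tm_2\to0$ as $t\to0$ and as $t\to\infty$. Since $du/dt=-m_2$,
$$
\alpha'=\frac{2m_1m_3}{m_2^2}-\frac{m_1^2m_4}{m_2^3}
=\frac{m_3^2}{m_2m_4}-\frac{m_4}{m_2^3}\Big(m_1-\frac{m_2m_3}{m_4}\Big)^2\le1.
$$
This proves the first assertion.

We have $R_n^2=\int_0^\infty S_n^2e^{-tV_n^2}dt$ and $R_n^4=\int_0^\infty tS_n^4e^{-tV_n^2}dt$, also when $V_n=0$. By Tonelli's theorem and independence,
$$
\mathbf ER_n^2=\int_0^\infty\big\{nm_2m_0^{n-1}+(n)_2m_1^2m_0^{n-2}\big\}dt=1-p^n+(n)_2\int_0^1\alpha(u)u^{n-2}du.
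$$
Since $p^n=(n)_2\int_0^1(p-u)_+u^{n-2}du$, this is (7.2). Similarly,
$$
\begin{aligned}
\mathbf ER_n^4=\int_0^\infty t\big\{&nm_4m_0^{n-1}+4(n)_2m_1m_3m_0^{n-2}+3(n)_2m_2^2m_0^{n-2}\\
&+6(n)_3m_1^2m_2m_0^{n-3}+(n)_4m_1^4m_0^{n-4}\big\}\,dt.
\end{aligned}
$$
Each term is integrable. Indeed, $\int tm_4\,dt=\int m_2\,dt=1-p$, and the bounds above dominate the last four terms by multiples of $m_2$.

Integrate the first two terms by parts. The boundary terms vanish because $tm_1^2\le tm_2\to0$ at both ends. We obtain
$$
n\int tm_4m_0^{n-1}dt=1-p^n-(n)_2\int tm_2^2m_0^{n-2}dt,
$$
$$
4\int tm_1m_3m_0^{n-2}dt=2\int m_1^2m_0^{n-2}dt-2(n-2)\int tm_1^2m_2m_0^{n-3}dt.
$$
Changing variables to $u=m_0(t)$ and writing $\varphi(u)=u^{n-2}$ gives
$$
\mathbf ER_n^4=2\,\mathbf ER_n^2-1+p^n+(n)_2\int_0^1w\,(2\varphi+4\alpha\varphi'+\alpha^2\varphi'')\,du.
$$
For $n\ge4$, we have $\varphi'(v)=\int_0^v\varphi''(u)\,du$ and $\varphi(v)=\int_0^v(v-u)\varphi''(u)\,du$. By Fubini's theorem, the last integral in the display equals $\int_0^1Y\varphi''\,du$. This proves (7.3). ∎

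**Lemma 7.3.** *Let $\max(p_F,p_G)\le\theta<1$. If $Z_F=Z_G$ and $Y_F=Y_G$ a.e. on $(\theta,1)$, then $F\sim G$.*

*Proof.* On $(\theta,1)$ these functions are analytic, so the equalities hold everywhere there. In particular, $\alpha_F=\alpha_G=:\alpha$. Let $\delta=w_F-w_G$ and $W(u)=\int_u^1\delta(v)\,dv$. Differentiating $Y_F-Y_G=0$ gives
$$
(\alpha^2\delta)'=4\alpha\delta+2W.
$$
Consider the energy $Q=\frac12\alpha^2\delta^2+W^2$. Since $(\frac12\alpha^2\delta^2)'=(\alpha^2\delta)'\delta-\alpha\alpha'\delta^2$ and $W'=-\delta$,
$$
Q'=\alpha(4-\alpha')\delta^2\ge0
$$
by Lemma 7.2. The same lemma gives $Q(1-)=0$. As $Q\ge0$, it follows that $Q\equiv0$. Hence $W\equiv0$, and $w_F=w_G$ on $(\theta,1)$.

The inverse function $t(u)$ of $m_0$ satisfies $(\log t)'=-1/w$. Therefore $m_0^G(t)=m_0^F(c^2t)$ for some $c>0$ and all small $t$. Replace $F$ by the law of $cX$, which changes neither $\alpha$ nor $w$. By analyticity, $m_0^F=m_0^G$ on $(0,\infty)$, and so $m_2^F=m_2^G$.

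Now $\alpha_F=\alpha_G$ gives $(m_1^F-m_1^G)(m_1^F+m_1^G)=0$ for small $t$. One of these analytic factors must vanish identically. Replacing $X$ by $-X$ if necessary, we have $m_1^F=m_1^G$.

By uniqueness of Laplace transforms, $m_0$ determines the law of $|X|$, and $m_1$ determines the measure $x\{\mathbf P(X\in dx)-\mathbf P(-X\in dx)\}$ on $(0,\infty)$. Together these determine the law of $X$. ∎

**Lemma 7.4.** *For every $b>0$, $\Lambda(b)$ and $\int_1^\infty D(u,b)\,du$ are finite. For every $n\ge1$,*
$$
\Big|2\,\mathbf E\kappa_e(bR_n)-n\int_1^\infty u^{n-1}D(u,b)\,du\Big|\le n\Lambda(b), \tag{7.4}
$$
$$
\Big|2\,\mathbf E\kappa_o(bR_n)-n\int_1^\infty u^{n-1}(D_+-D_-)(u,b)\,du\Big|\le n\Lambda(b). \tag{7.5}
$$

*Proof.* The substitution $r=e^sV_n$ gives
$$
\kappa(\pm bR_n)=\int_{\mathbb R}\big(e^{\pm be^sS_n}-1\big)e^{-e^{2s}V_n^2}\,ds,
$$
and both sides vanish if $V_n=0$. The integral of the absolute value is at most $\kappa(b\sqrt n)$. By Fubini's theorem,
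$$
\mathbf E\kappa(\pm bR_n)=\int_{\mathbb R}(U_\pm^n-U_0^n)\,ds,\qquad \int_{\mathbb R}|U_\pm^n-U_0^n|\,ds\le\kappa(b\sqrt n).
$$
Since $U_0\le1$, the case $n=1$ yields the finiteness claims.

Now write
$$
U_\pm^n-U_0^n=(U_\pm^n-1)_++\big\{\min(U_\pm,1)^n-U_0^n\big\}.
$$
The first term integrates to $n\int_1^\infty u^{n-1}D_\pm(u,b)\,du$. The second is at most $n\min\{1,|U_\pm-U_0|\}$ in absolute value. Adding and subtracting the identities for the two signs gives (7.4) and (7.5). ∎

**Lemma 7.5.** *Fix $b>0$, and let $H$ be a linear combination of the functions $D_\pm^F(\cdot,b)$ and $D_\pm^G(\cdot,b)$. Either $H\equiv0$ on $(1,\infty)$, or there is $\theta>1$ such that*
$$
\Big|\int_1^\infty u^{n-1}H(u)\,du\Big|\ge\theta^n\qquad\text{for all large }n.
$$

*Proof.* Suppose that $H\not\equiv0$. By right continuity, $H$ is not a.e. zero. Let $u_*$ be the smallest number such that $H=0$ a.e. on $(u_*,\infty)$. Then $1<u_*\le e^{b^2/4}$.

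Let $U$ be any of the four functions $U_\pm^F,U_\pm^G$. It is analytic, and its limits at $\pm\infty$ are smaller than $u_*$. So the equation $U=u_*$ has finitely many solutions. For $u$ close to $u_*$, every solution of $U=u$ lies close to one of them.

Near a solution $s_0$ of $U=u_*$, we can write $U(s)-u_*=\pm\zeta(s)^m$, where $m\ge1$ and $\zeta$ is analytic with $\zeta(s_0)=0$ and $\zeta'(s_0)\ne0$. For $u$ slightly below $u_*$, the solutions of $U=u$ near $s_0$ therefore form a fixed number (zero, one or two) of branches. Each branch is a convergent power series in $(u_*-u)^{1/m}$.

The measure of $\{U>u\}$ is a fixed signed sum of these branches. Consequently, on a left neighborhood of $u_*$, the function $H$ is a convergent power series in $(u_*-u)^{1/M}$ for some integer $M$. By the definition of $u_*$, this series is not identically zero. Hence $H$ is nonzero and of constant sign on some interval $(u_*-2\eta,u_*)$ with $u_*-2\eta>1$. It follows that
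$$
\Big|\int_1^\infty u^{n-1}H\,du\Big|\ge(u_*-\eta)^{n-1}\int_{u_*-\eta}^{u_*}|H|\,du-(u_*-2\eta)^{n-1}\int_1^\infty|H|\,du.
$$
Any $\theta\in(u_*-2\eta,u_*-\eta)$ has the required property. ∎

**Lemma 7.6.** *The following are equivalent, with limits taken as $b\to\infty$:*

(i) (C.1) *holds;*

(ii) $\log^+\Lambda(b)=o(b^2)$;

(iii) $\log^+D(2,b)=o(b^2)$.

*Proof.* Assume (i), and let $b\ge2$ and $\eta\in(0,1]$. The function $|e^{\pm by-y^2}-e^{-y^2}|$ is at most $2b|y|$ for $|y|\le1/b$, at most $e^{-y^2/2}$ for $|y|\ge2b$, and at most $e^{b^2/4}$ everywhere. Put $y=e^sX$, take expectations and integrate over $s$. The first two ranges contribute at most $2$ and $1$, respectively.

Let $\pi(s)=\mathbf P(1/b<e^s|X|<2b)$. Since $\min(1,x)\le x^\eta$, we get
$$
\Lambda(b)\le6+2e^{\eta b^2/4}\int_{\mathbb R}\pi(s)^\eta\,ds.
$$
Now $\pi(s)^\eta$ is at most the sum of $q_j^\eta$ over those $j$ for which $[j,j+1)$ meets $(-s-\log b,\,-s+\log2b)$. A given $j$ occurs for $s$ in an interval of length $1+\log(2b^2)$. Hence
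$$
\Lambda(b)\le6+2e^{\eta b^2/4}\{1+\log(2b^2)\}\sum_jq_j^\eta.
$$
As $\eta$ is arbitrary, (ii) follows.

If $U_\pm(s)>2$, then $|U_\pm(s)-U_0(s)|>1$. So $D(2,b)\le\Lambda(b)$, and (ii) implies (iii).

Assume (iii), and suppose that $q_j\ge5e^{-b^2/20}$. For one choice of sign,
$$
\mathbf P(e^j\le\pm X<e^{j+1})\ge\tfrac52e^{-b^2/20}.
$$
If $b/16\le e^{s+j}\le b/8$, then on this event $y=e^s|X|$ lies in $[b/16,b/2]$, so that $by-y^2\ge b^2/20$. Thus $U_\pm(s)>2$ for all such $s$. These intervals of values of $s$ have length $\log2$ and are disjoint for distinct $j$. Therefore
$$
\#\{j:q_j\ge5e^{-b^2/20}\}\le D(2,b)/\log2.
$$
By (iii), $\#\{j:q_j\ge2^{-k}\}\le2^{o(k)}$ as $k\to\infty$. Summing over the dyadic ranges of $q_j$ gives (i). ∎

### 7.3. Proofs of the main results

**Proof of Theorem 3.1.** (a) By (7.2) and the Müntz–Szász theorem, $Z_F=Z_G$ a.e. on $(0,1)$. Since $Z$ is negative exactly on $(0,p)$, we get $p_F=p_G$. Then (7.3) and the same theorem give $Y_F=Y_G$ a.e. Lemma 7.3 shows that $F\sim G$.

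(b) Clearly $\Delta_n\le1$. Suppose that $\Delta_n=O(\theta_0^n)$ for some $\theta_0<1$, and fix $\theta$ with $\max(\theta_0,p_F,p_G)<\theta<1$. Since $|R_n|\le\sqrt n$,
$$
|\mathbf E_FR_n^k-\mathbf E_GR_n^k|\le n^{k/2}\Delta_n,\qquad k=2,4.
$$
By (7.2) and (7.3), the $n$th moments of $Z_F-Z_G$ and of $Y_F-Y_G$ on $(0,1)$ are $O(\theta^n)$. By Lemma 7.1(i), both functions vanish a.e. on $(\theta,1)$. Lemma 7.3 gives $F\sim G$, a contradiction. ∎

**Proof of Theorem 4.1.** Let $H_b=D^F(\cdot,b)-D^G(\cdot,b)$ and
$$
I_n(b)=\mathbf E_F\kappa_e(bR_n)-\mathbf E_G\kappa_e(bR_n).
$$
By (7.4),
$$
\Big|2I_n(b)-n\int_1^\infty u^{n-1}H_b(u)\,du\Big|\le n\{\Lambda_F(b)+\Lambda_G(b)\}. \tag{7.6}
$$

We first show that $H_b\not\equiv0$ for some $b>0$. Suppose the contrary. Then $D^G(2,b)=D^F(2,b)$ for all $b$. Since $F$ satisfies (C.1), Lemma 7.6 shows that both $\log^+\Lambda_F(b)$ and $\log^+\Lambda_G(b)$ are $o(b^2)$. By (7.6), $\log^+|I_n(b)|=o(b^2)$ for each fixed $n$.

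Define a signed measure on $[0,n]$ by
$$
\nu(dy)=y\,\{\mathbf P_F(R_n^2\in dy)-\mathbf P_G(R_n^2\in dy)\}.
$$
With $z=b^2/4$, formula (7.1) gives
$$
I_n(b)=z\int\mathbf Ee^{z\tau_ey}\,\nu(dy).
$$
Lemma 7.1(ii) shows that $\nu=0$. Thus $\mathbf ER_n^2$ and $\mathbf ER_n^4$ agree under $F$ and $G$ for every $n$. By Theorem 3.1(a), $F\sim G$, contrary to the hypothesis.

Now fix $b$ with $H_b\not\equiv0$. By Lemma 7.5 and (7.6), there is $\theta>1$ such that $|I_n(b)|\ge\theta^n$ for all large $n$. Choose $\varepsilon\in(0,1)$ with $e^{b^2\varepsilon^2/2}<\theta$, and let
$$
d_n=\sup_{x\ge\varepsilon\sqrt n}\big|\mathbf P_F(|R_n|>x)-\mathbf P_G(|R_n|>x)\big|.
$$
We have $\mathbf E\kappa_e(bR_n)=\int_0^{\sqrt n}\mathbf P(|R_n|>x)\,d\kappa_e(bx)$. Splitting this integral at $\varepsilon\sqrt n$ gives
$$
\theta^n\le|I_n(b)|\le e^{b^2\varepsilon^2n/2}+d_ne^{b^2n/2}.
$$
Hence $d_n\ge e^{-b^2n/2}$ for all large $n$.

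Finally, for $n\ge\varepsilon^{-2}$, the map (1.2) sends $[\varepsilon\sqrt n,\sqrt n)$ into $[\varepsilon\sqrt n,\infty)$. So $\Delta_n(\varepsilon\sqrt n)\ge d_n$, and the theorem holds with $K=b^2/2$. ∎

**Proof of Corollary 4.2.** Part (a) is immediate from Theorem 4.1. Part (c) follows from (a) with $F=N(0,1)$, because the critical values at level $\gamma_0$ are bounded in $n$.

For (b), part (a) shows that $G$ is the law of $cX$ for some $c\ne0$. If $c<0$, it suffices to prove that $F$ is symmetric. In this case $R_n$ is symmetric under $F$ for $n\in\mathcal N$, so $\mathbf E\kappa_o(bR_n)=0$ for these $n$ and all $b$. By (7.5) and Lemma 7.5, $D_+\equiv D_-$ for every $b$.

By (7.5) and Lemma 7.6, it follows that $\log^+|\mathbf E\kappa_o(bR_n)|=o(b^2)$ for every fixed $n\ge1$. In view of (7.1), Lemma 7.1(ii) applies with $\tau=\tau_o$ and $\nu(B)=\mathbf E(R_n;R_n^2\in B)$. It gives
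$$
0=\mathbf ER_n=\frac n{\sqrt\pi}\int_0^\infty t^{-1/2}m_1(t)\,m_0(t)^{n-1}\,dt,\qquad n\ge1,
$$
where the integral converges absolutely. After the substitution $u=m_0(t)$, this says that an integrable function on $(p,1)$ has all its moments equal to zero. Hence $m_1\equiv0$, and $F$ is symmetric. ∎

**Proof of Theorem 5.1.** Write $\hat f(\lambda)=\int e^{\iota\lambda y}f(y)\,dy$, where $\iota=\sqrt{-1}$. Let $h$ be a probability density in the Schwartz class with $\hat h$ supported in $[-1,1]$. For example, $h$ may be a normalized square of the Fourier transform of a nonzero, smooth, real, even function supported in $[-\frac12,\frac12]$.

Let $K_j=(j+2)!$. For a real sequence $\omega=(\omega_j)_{j\ge1}$, put
$$
f_\omega(y)=h(y)\Big\{1+\sum_{j\ge1}2^{-j}\cos(K_jy+\omega_j)\Big\}.
$$
Then $0\le f_\omega\le2h$, and
$$
\hat f_\omega(\lambda)=\hat h(\lambda)+\sum_{j\ge1}2^{-j-1}\big\{e^{\iota\omega_j}\hat h(\lambda+K_j)+e^{-\iota\omega_j}\hat h(\lambda-K_j)\big\}. \tag{7.7}
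$$
The terms have disjoint supports. In particular, $\hat f_\omega(0)=1$, so $f_\omega$ is a density.

Let $F_\omega$ be the law of $\pm e^{L}$, where $L$ has density $f_\omega$ and the sign is fair and independent of $L$. Since $f_\omega\le2h$, condition (C.1) holds. Take $F=F_0$.

Fix $N\ge2$. Let $\omega_j=0$ for $j\ne N$, and let $\omega_N\in[0,2\pi)$ be arbitrary. The statistic $T_n$ is a function of the signs and of the differences $L_i-L_n$, $i<n$. The joint characteristic function of these differences is
$$
\prod_{i=1}^n\hat f_\omega(\lambda_i),\qquad \lambda_n=-(\lambda_1+\cdots+\lambda_{n-1}).
$$
Expand the product using (7.7). Each term selects a frequency $\mu_i\in\{0,\pm K_1,\pm K_2,\ldots\}$ for every $i$. Let $c_j$ be the number of $\mu_i$ equal to $K_j$ minus the number equal to $-K_j$. The term depends on $\omega$ only through the factor $e^{\iota c_N\omega_N}$. It vanishes unless $|\lambda_i+\mu_i|\le1$ for all $i$, and in that case
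$$
\Big|\sum_jc_jK_j\Big|\le n.
$$

Suppose that $n\le N$ and $c_N\ne0$. Let $J\ge N$ be the largest index with $c_J\ne0$. Since $\sum_j|c_j|\le n$,
$$
\Big|\sum_jc_jK_j\Big|\ge K_J-(n-1)K_{J-1}=(J+3-n)(J+1)!>n.
$$
So every term with $c_N\ne0$ vanishes. Hence the law of $T_n$ does not depend on $\omega_N$ for $2\le n\le N$.

It remains to show that these populations are pairwise inequivalent. They are symmetric, so we need only consider scale factors $c>0$. Such a factor multiplies $\hat f_\omega(\lambda)$ by $c^{\iota\lambda}$. Near $\lambda=0$, all the functions $\hat f_\omega$ equal $\hat h\neq0$, which forces $c=1$. Then $\hat f_\omega(-K_N)=2^{-N-1}e^{\iota\omega_N}$ determines $\omega_N$. ∎

## References

Bondesson, L. (1983). When is the $t$-statistic $t$-distributed? *Sankhyā Ser. A* **45** 338–345.

Chistyakov, G. P. and Götze, F. (2004). Limit distributions of Studentized means. *Ann. Probab.* **32** 28–77.

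Efron, B. (1969). Student's $t$-test under symmetry conditions. *J. Amer. Statist. Assoc.* **64** 1278–1302.

Fuchs, A., Joffe, A. and Teugels, J. (2001). Expectation of the ratio of the sum of squares to the square of the sum: Exact and asymptotic results. *Theory Probab. Appl.* **46** 243–255.

Giné, E., Götze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? *Ann. Probab.* **25** 1514–1531.

Hall, P. (1987). Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. *Ann. Probab.* **15** 920–931.

Jaming, P. and Kolountzakis, M. N. (2003). Reconstruction of functions from their triple correlations. *New York J. Math.* **9** 149–164.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics.* Wiley, New York.

Kwaśnicki, M. (2020). Random walks are determined by their trace on the positive half-line. *Ann. H. Lebesgue* **3** 1389–1397.

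Linnik, Yu. V. (1956). Determining the probability distribution by a statistics distribution. *Teor. Veroyatnost. i Primenen.* **1** 466–478.

Logan, B. F., Mallows, C. L., Rice, S. O. and Shepp, L. A. (1973). Limit distributions of self-normalized sums. *Ann. Probab.* **1** 788–809.

Mauldon, J. G. (1956). Characterizing properties of statistical distributions. *Quart. J. Math. Oxford Ser.* (2) **7** 155–160.

Prokhorov, Yu. V. (1965). A characterization of a class of probability distributions by distributions of some statistics. *Theory Probab. Appl.* **10** 438–445.

Shao, Q.-M. (1997). Self-normalized large deviations. *Ann. Probab.* **25** 285–328.

Zhou, M. (2015). Return probabilities of random walks. Available at arXiv:1512.04142.

Zinger, A. A. and Kagan, A. M. (1976). A note on the problem of reconstructing the type of a distribution. *Teor. Veroyatnost. i Primenen.* **21** 398–401.
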